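# Supercontractivity and ultraboundedness on evolving manifolds from one maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Thalmaier characterized supercontractivity and ultraboundedness of diffusions on an evolving manifold by Gaussian integrability of the distance function. We deduce both directions of their theorem from one comparison lemma, which we prove by a two-point maximum principle. The proof uses no gradient estimate, coupling, logarithmic Sobolev inequality, interpolation theorem or Herbst argument. The same lemma gives their log-Sobolev criterion, uniqueness of the reference measures, and hypercontractivity.

## 1. The theorem and its history

Let $M$ be a connected $d$-dimensional manifold with complete metrics $g_t$, $t\in I=(-\infty,T)$, that are $C^1$ in $t$. Write $\partial_tg_t=2h_t$. Let $Z_t$ be a $C^{1,1}$ family of vector fields, and let $P_{s,t}$ be the transition operators of the diffusion generated by $L_t=\Delta_t+Z_t$. Let $\rho_t(x,y)$ be the $g_t$-distance, and put $\rho_t=\rho_t(o,\cdot)$ for a fixed point $o$. We assume throughout that, for a continuous function $k$,

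$$\operatorname{Ric}_t-h_t-\nabla^tZ_t\ge k(t).\tag{C}$$

An *evolution system* is a family of probability measures $(\mu_t)_{t\in I}$ with $\mu_s(P_{s,t}f)=\mu_t(f)$ for all $s\le t$ and bounded Borel $f$. Write $\|\cdot\|_{p,t}$ for the norm of $L^p(\mu_t)$. The family $P$ is called

- *supercontractive* if $P_{s,t}:L^p(\mu_t)\to L^q(\mu_s)$ is bounded for all $s<t$ and $1<p<q<\infty$;
- *ultrabounded* if $P_{s,t}:L^p(\mu_t)\to L^\infty(M)$ is bounded for all $s<t$ and $p>1$.

**Theorem 1.** *Assume (C), and let $(\mu_t)$ be any evolution system.*

*(i) $P$ is supercontractive if and only if $\mu_t(e^{\lambda\rho_t^2})<\infty$ for all $\lambda>0$ and $t\in I$.*

*(ii) $P$ is ultrabounded if and only if $\|P_{s,t}e^{\lambda\rho_t^2}\|_\infty<\infty$ for all $\lambda>0$ and $s<t$.*

This is the main characterization of Cheng and Thalmaier [CT, Theorem 5.5]. They state it for one distinguished evolution system, under a hypothesis (H3) that includes (C). All references to [CT] are to the 2017 arXiv version.

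### Previous proofs

The theorem is due to Röckner and Wang [RW] for a fixed metric and drift. Angiuli and Lorenzi [AL] proved a nonautonomous version on $\mathbb R^d$. Both [AL] and [CT] follow the scheme of [RW], which is the simplest I know. In [CT] it has five stages.

1. A stochastic derivative formula [Ch] gives $|\nabla P_{s,t}f|\le e^{-\int_s^tk}P_{s,t}|\nabla f|$.
2. This estimate gives Wang's Harnack inequality [W, Ch], and hence sufficiency.
3. It also gives a log-Sobolev inequality for the transition kernel.
4. Riesz–Thorin interpolation, differentiated at an endpoint, then turns supercontractivity into super log-Sobolev inequalities for $\mu_t$.
5. Herbst's differential inequality, a doubling argument and an integration in the Laplace parameter give necessity.

### What is new

Lemma 2 below compares an $L^\alpha$ mean with an $L^\beta$ mean. The case $\alpha<\beta$ gives sufficiency. The case $\alpha>\beta$ gives necessity directly, through a quadratic inequality for a single norm. Stages 1, 3, 4 and 5 disappear, and the Harnack inequality is proved rather than quoted.

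**Sections 2 and 3 contain the whole proof of Theorem 1.** Sections 4 and 5 derive the companion theorems of [CT].

For a fixed metric, several limiting cases of the lemma are known: Wang's inequality, the commutation of the heat and Hopf–Lax semigroups [K, BaGL], and Hamilton–Jacobi hypercontractivity [BoGL, BBG]. Two-point maximum principles are also an established method; see [AC] for moduli of continuity and [AHS] for Harnack inequalities of Li–Yau type. The contribution here is the direct proof of the two-exponent inequality and the short route from it to the theorem.

### Background used

Besides the variation formulas for the energy of a path, we need two standard facts.

**(F1)** For $f\in C_b(M)$, the function $U(r,x)=P_{r,t}f(x)$ is continuous for $r\le t$ and solves $(\partial_r+L_r)U=0$ classically for $r<t$. If $0\le f\in C_c(M)$, it is the increasing limit of the solutions with terminal value $f$ and zero boundary values on smooth relatively compact domains $D\uparrow M$. For compact $M$, take $D=M$. This is local linear parabolic theory and needs no curvature assumption; see [F] and [Ch, §2].

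**(F2)** The distance $\rho_r(x,y)$ is jointly continuous. It tends to infinity as $y$ leaves compact sets, uniformly for $(r,x)$ in a compact set. Indeed, closed $g_{r_0}$-balls are compact, and on each of them $g_r\to g_{r_0}$ uniformly as $r\to r_0$.

## 2. The comparison lemma

Fix any positive solution $\kappa$ of $\kappa'=2k\kappa$, and put $\tau(s,t)=\int_s^t\kappa$. For nonnegative functions $f,F$ and $a>0$, write

$$f\preceq_{t,a}F\qquad\text{if}\qquad f(x)\le F(y)\exp\frac{\kappa(t)\rho_t(x,y)^2}{4a}\quad\text{for all }x,y\in M.$$

Taking $x=y$ shows that this implies $f\le F$.

**Lemma 2.** *Let $s<t$ and $\alpha,\beta,a>0$, and suppose that $b=a+(\beta-\alpha)\tau(s,t)>0$. For nonnegative $f,F\in C_b(M)$,*

$$f\preceq_{t,a}F\quad\Longrightarrow\quad (P_{s,t}f^\alpha)^{1/\alpha}\preceq_{s,b}(P_{s,t}F^\beta)^{1/\beta}.$$

*Proof.* The function

$$c(r)=\frac{\kappa(r)}{4\,[a+(\beta-\alpha)\tau(r,t)]}$$

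is positive on $[s,t]$ and satisfies

$$c'=2kc+4(\beta-\alpha)c^2.\tag{1}$$

By monotone convergence we may assume $f\in C_c(M)$. Take $D\supset\operatorname{supp}f$ as in (F1), and let $U$ be the solution on $D$ with terminal value $f^\alpha$ and zero boundary values. For $\delta>0$ put $V(r,\cdot)=P_{r,t}F^\beta+\delta$. It suffices to show that

$$W(r,x,y)=U(r,x)^{1/\alpha}\,V(r,y)^{-1/\beta}\,e^{-c(r)\rho_r(x,y)^2-\delta(t-r)}\le1$$

on $[s,t]\times\overline D\times M$. The lemma then follows on letting $\delta\downarrow0$ and $D\uparrow M$.

The function $W$ is continuous, is at most $1$ at $r=t$, and vanishes for $x\in\partial D$. By (F2) it tends to $0$ uniformly as $y\to\infty$. So if $\sup W>1$, the supremum is attained at a point $(r,x,y)$ with $r<t$, $x\in D$ and $U(r,x)>0$. Near this point, $u=\alpha^{-1}\log U$ and $v=\beta^{-1}\log V$ satisfy

$$(\partial_r+L_r)u=-\alpha|\nabla u|^2,\qquad(\partial_r+L_r)v=-\beta|\nabla v|^2.\tag{2}$$

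Let $\gamma:[0,1]\to M$ be a minimizing $g_r$-geodesic from $y$ to $x$, with speed $\rho=\rho_r(x,y)$. The energy of any path is at least the squared distance between its endpoints. Hence $(r,\gamma)$ is a local maximum of

$$J(r',\omega)=u(r',\omega(1))-v(r',\omega(0))-c(r')\int_0^1|\dot\omega|_{r'}^2-\delta(t-r'),$$

where $r'\in[s,t]$ and $\omega$ ranges over smooth paths. Working with $J$ means that the cut locus and the case $x=y$ need no separate treatment. We vary $J$ in three ways.

*First variation of the path.* This gives $\nabla u(x)=2c\dot\gamma(1)$ and $\nabla v(y)=2c\dot\gamma(0)$. Both gradients therefore have length $2c\rho$, and

$$Zu(x)-Zv(y)=2c\int_0^1\langle\nabla_{\dot\gamma}Z,\dot\gamma\rangle.$$

*Second variation of the path.* Use the paths $\exp_\gamma(zE_i)$, $z\in\mathbb R$, where $E_1,\dots,E_d$ is a parallel orthonormal frame along $\gamma$. The second derivative of the energy at $z=0$ is $-2\int_0^1\langle R(E_i,\dot\gamma)\dot\gamma,E_i\rangle$. Summing over $i$ gives

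$$\Delta u(x)-\Delta v(y)\le-2c\int_0^1\operatorname{Ric}(\dot\gamma,\dot\gamma).$$

*Increasing the time.* This is allowed because $r<t$, and it gives

$$\partial_ru(x)-\partial_rv(y)\le c'\rho^2+2c\int_0^1h(\dot\gamma,\dot\gamma)-\delta.$$

Add the three relations, and use (2) on the left and (C) on the right:

$$4(\beta-\alpha)c^2\rho^2\le(c'-2kc)\rho^2-\delta.$$

This contradicts (1). ∎

Non-explosion was not used, and it follows from the lemma. Take $f=F=1$ and $\alpha=\beta=1$, and let $a\to\infty$. Then $P_{s,t}1$ is constant in space, so it equals $1$ by (F1).

*Remark.* Continuity of $k$ is also assumed in [CT, Propositions 3.1 and 4.1], but local integrability is enough for Theorem 1. Replace $k$ by the best lower bound in (C), which is upper semicontinuous. The upper right Dini derivative of $c$ is then at most the right side of (1), and the proof uses nothing more.

## 3. Proof of Theorem 1

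### Sufficiency in (i) and (ii)

Let $p>1$, $0\le f\in C_c(M)$ and $\eta>0$. By uniform continuity, $f\preceq_{t,a}f+\eta$ for all small $a$. Apply Lemma 2 with $(\alpha,\beta)=(1,p)$, and let $a\downarrow0$ and then $\eta\downarrow0$. We obtain Wang's inequality

$$P_{s,t}f\preceq_{s,\,(p-1)\tau(s,t)}(P_{s,t}f^p)^{1/p}.\tag{3}$$

It extends to all Borel $f\ge0$, by density of $C_c(M)$ in $L^p(P_{s,t}(x,\cdot)+P_{s,t}(y,\cdot))$ and monotone convergence.

We finish as in [RW]. Move the exponential to the left, take $p$-th powers and integrate in $y$:

$$(P_{s,t}f(x))^p\int\exp\Big(-\frac{p\,\kappa(s)\rho_s(x,y)^2}{4(p-1)\tau(s,t)}\Big)\mu_s(dy)\le\mu_t(f^p).\tag{4}$$

Since $\rho_s(x,y)^2\le2\rho_s(x)^2+2\rho_s(y)^2$, there are finite constants $C,\lambda$, independent of $f$, such that

$$|P_{s,t}f|\le Ce^{\lambda\rho_s^2}\|f\|_{p,t}.\tag{5}$$

Taking $L^q(\mu_s)$ norms proves sufficiency in (i). For (ii), choose $s<r<t$ and apply (5) on $[r,t]$:

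$$|P_{s,t}f|\le P_{s,r}|P_{r,t}f|\le C\,\|P_{s,r}e^{\lambda\rho_r^2}\|_\infty\,\|f\|_{p,t}.$$

### Necessity in (i)

Fix $t$ and $\lambda>0$, and normalize $\kappa(t)=1$. For real $R,n\ge0$ put

$$\phi=\min\{(\rho_t-R)_+,\,n\},\qquad w=e^{\lambda\phi^2},\qquad\varepsilon=\mu_t(\rho_t>R).\tag{6}$$

Since $\phi(x)^2\le2\phi(y)^2+2\rho_t(x,y)^2$, we have $w\preceq_{t,1/(8\lambda)}w^2$. Choose $s<t$ with $\tau(s,t)<1/(28\lambda)$. Lemma 2 with $(\alpha,\beta)=(4,\tfrac12)$ gives

$$P_{s,t}w^4\le(P_{s,t}w)^8.$$

Let $C\ge1$ be the squared norm of $P_{s,t}:L^2(\mu_t)\to L^8(\mu_s)$. Integrate against $\mu_s$, and then use Cauchy–Schwarz and the fact that $w=1$ on $\{\rho_t\le R\}$:

$$\|w\|_{4,t}\le\|P_{s,t}w\|_{8,s}^2\le C\mu_t(w^2)\le C\big(1+\sqrt\varepsilon\,\|w\|_{4,t}^2\big).$$

Fix $R$ so large that $4C^2\sqrt\varepsilon<1$. The inequality then excludes the value $\|w\|_{4,t}=2C$. But $\|w\|_{4,t}$ is continuous in $n$ and equals $1$ at $n=0$, so it stays below $2C$ for all $n$.

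Letting $n\to\infty$ gives $\mu_t(e^{4\lambda(\rho_t-R)_+^2})<\infty$. Since $\rho_t^2\le2(\rho_t-R)_+^2+2R^2$, it follows that $\mu_t(e^{\lambda\rho_t^2})<\infty$.

### Necessity in (ii)

An ultrabounded family is supercontractive. By (i), $e^{\lambda\rho_t^2}\in L^2(\mu_t)$, so its image under $P_{s,t}$ is bounded. ∎

## 4. The log-Sobolev criterion

The following is [CT, Theorem 5.1]. Write $\operatorname{Ent}_\mu(w)=\mu(w\log w)-\mu(w)\log\mu(w)$. Let $H^1(\mu_t)$ be the closure of $C_c^\infty(M)$ in the weighted Sobolev norm. It contains all bounded Lipschitz functions, by cutoff and mollification, since $g_t$ is complete and $\mu_t=\mu_sP_{s,t}$ has a density.

**Theorem 3.** *In the setting of Theorem 1, $P$ is supercontractive if and only if, for each $t$, there is a non-increasing function $\theta_t:(0,\infty)\to(0,\infty)$ such that*

$$\operatorname{Ent}_{\mu_t}(f^2)\le r\,\mu_t(|\nabla f|_t^2)+\theta_t(r)\,\mu_t(f^2),\qquad r>0,\ f\in H^1(\mu_t).\tag{7}$$

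*Proof.* Assume (7), take $w$ as in (6), and put $m=\mu_t(w)$. We have $|\nabla\sqrt w|^2\le\lambda w\log w$. So (7) with $r=1/(2\lambda)$ gives

$$\mu_t(w\log w)\le2m\,(\log m+\theta_t(r)).$$

If $m=2$, then $w$ has integral at least $1$ over $\{\rho_t>R\}$. Jensen's inequality on that set gives $\mu_t(w\log w)\ge\log(1/\varepsilon)$. For $R$ large, independently of $n$, the two bounds are incompatible. By continuity in $n$, we have $m<2$ for all $n$. As before, $\mu_t(e^{\lambda\rho_t^2/2})<\infty$. Since $\lambda$ is arbitrary, Theorem 1 applies.

Conversely, assume supercontractivity. Fix $s<t$, normalize $\kappa(t)=1$, and abbreviate $P=P_{s,t}$ and $\tau=\tau(s,t)$. Let $N\ge1$ be the norm of $P:L^2(\mu_t)\to L^8(\mu_s)$. Take $G$ smooth and constant outside a compact set, with $\mu_t(e^G)=1$. Put

$$\psi=Pe^G,\qquad E=\mu_t(Ge^G),\qquad E'=\mu_s(\psi\log\psi).$$

We linearize Lemma 2, as [BoGL] do for Hamilton–Jacobi hypercontractivity. The Hessian of $G$ is bounded, so for small $a$ Taylor's formula gives, with $\rho=\rho_t(x,y)$,

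$$G(x)-G(y)\le|\nabla G(x)|\rho+\frac{\rho^2}{8a}\le2a|\nabla G(x)|^2+\frac{\rho^2}{4a}.$$

Lemma 2 with $\alpha=1+a/(2\tau)$ and $\beta=1$ yields $Pe^{\alpha(G-2a|\nabla G|^2)}\le\psi^\alpha$. Equality holds at $a=0$. Differentiate there and integrate against $\mu_s$:

$$E-E'\le4\tau\,\mu_t(e^G|\nabla G|^2).\tag{8}$$

Next we use the duality between norm and entropy inequalities (cf. [CC]). The probability measure $\pi(dx,dy)=\mu_s(dx)P(x,dy)e^{G(y)}$ has marginals $\psi\mu_s$ and $e^G\mu_t$. By the inequalities of Jensen and Hölder,

$$\tfrac78E'-\tfrac12E=\int\log\big(\psi(x)^{7/8}e^{-G(y)/2}\big)\,d\pi\le\log\mu_s\big(\psi^{7/8}Pe^{G/2}\big)\le\log N.$$

Adding $\frac78$ times (8) gives $\frac38E\le\frac72\tau\,\mu_t(e^G|\nabla G|^2)+\log N$. For $f\in C_c^\infty(M)$, take $e^G$ proportional to $f^2+\eta$ and let $\eta\downarrow0$:

$$\operatorname{Ent}_{\mu_t}(f^2)\le38\,\tau\,\mu_t(|\nabla f|^2)+3(\log N)\,\mu_t(f^2).$$

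Fatou's lemma extends this to $H^1(\mu_t)$. Since $\tau\to0$ as $s\uparrow t$, every $r>0$ admits a finite constant in (7). Let $\theta_t(r)$ be one plus the least nonnegative such constant. ∎

## 5. The reference measures and hypercontractivity

Theorems 1 and 3 hold for every evolution system. We finally recover the distinguished system of [CT]. For functions $A$ and $B\ge0$ on $I$, set

$$H(t)=\int_{-\infty}^te^{-\int_r^tA}\,B(r)\,dr.$$

The hypotheses of [CT] are as follows.

**(H2)** There is an increasing $C^2$ function $\varphi$, with $\varphi(0)=0$ and $\varphi(\infty)=\infty$, such that $(\partial_t+L_t)\varphi(\rho_t)\le B(t)-A(t)\varphi(\rho_t)$ off the cut locus of $o$, and $H$ is finite.

**(H3)** Condition (C) holds, and for some $r_0>0$ and some function $\ell>0$, the function $H$ is finite for

$$A=2k-\ell,\qquad B=2d+\frac{\Lambda^2}{4\ell},\qquad\Lambda=\frac{3(d-1)}{r_0}+3r_0Q+2|Z_t(o)|_t.$$

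Here $Q(t)=\sup_{\{\rho_t\le r_0\}}|\operatorname{Ric}_t|$.

**Theorem 4** (cf. [CT, Theorems 2.3 and 4.2]).

*(a) Under (H2), even without (C), there is an evolution system with $\mu_t(\varphi(\rho_t))\le H(t)$.*

*(b) Under (H3), there is an evolution system with $\mu_t(\rho_t^2)\le H(t)$. It is the only evolution system $(\nu_t)$ with $\liminf_{s\to-\infty}\kappa(s)\nu_s(\rho_s^2)=0$. In particular, any system whose second moments stay bounded as $s\to-\infty$ equals it.*

*(c) For this system, $\|P_{s,t}f\|_{q,s}\le\|f\|_{p,t}$ whenever $s<t$, $p,q>1$ and*

$$\frac{q-1}{p-1}\le\frac{\tau(-\infty,t)}{\tau(-\infty,s)}.$$

For constant $k>0$ the last ratio is Nelson's sharp value $e^{2k(t-s)}$. The range in (c) contains the one printed in [CT, Theorem 4.2].

*Proof.* (a) This is the usual compactness argument. As in [CT], we use the radial Itô formula [KP, Theorem 2 and its extension to drifts]. It says that the diffusion $X$ spends zero time on the cut locus, and that $\rho_t(X_t)$ obeys Itô's formula up to an additional non-increasing term. Localization gives non-explosion and $P_{s,t}(\varphi(\rho_t))(o)\le H(t)$.

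The measures $P_{s,t}(o,\cdot)$, $s\le t$, are therefore tight. Choose $s_j\to-\infty$ so that $P_{s_j,m}(o,\cdot)$ converges weakly for every integer $m\in I$. For $m\le t$ we have $P_{s_j,t}=P_{s_j,m}P_{m,t}$, and $P_{m,t}$ preserves $C_b(M)$. So there is a weak limit $\mu_t$ for every $t$. These limits form an evolution system and inherit the moment bound.

(b) Off the cut locus, let $\gamma$ be the unit-speed minimizing geodesic from $o$ to a point at distance $\rho>0$. The index lemma, with parallel fields multiplied by $\sigma\mapsto\min\{1,\sigma/\min(\rho,r_0)\}$, gives

$$\Delta\rho\le\frac{d-1}{\rho}+\frac{d-1}{r_0}+r_0Q-\int_0^\rho\operatorname{Ric}(\dot\gamma,\dot\gamma).$$

Also $\partial_t\rho=\int_0^\rho h(\dot\gamma,\dot\gamma)$ and $Z\rho\le|Z(o)|+\int_0^\rho\langle\nabla_{\dot\gamma}Z,\dot\gamma\rangle$. Hence

$$(\partial_t+L_t)\rho^2\le2d+\Lambda\rho-2k\rho^2\le B-A\rho^2,$$

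and (a) gives existence.

For $r\le t$ we have $\kappa(r)\le\kappa(t)e^{-\int_r^tA}$. Since $B\ge2d$, the function $\kappa$ is integrable at $-\infty$, and so $\liminf_{s\to-\infty}\kappa(s)=0$. Moreover,

$$\kappa(s)\mu_s(\rho_s^2)\le\kappa(t)\int_{-\infty}^se^{-\int_r^tA}B(r)\,dr\longrightarrow0\qquad(s\to-\infty).$$

Now let $(\nu_t)$ be any evolution system, and let $0\le f\le1$. Inequality (4) at $x=o$ and Jensen's inequality give

$$P_{s,t}f(o)\le\nu_t(f^p)^{1/p}\exp\frac{\kappa(s)\nu_s(\rho_s^2)}{4(p-1)\tau(s,t)}.$$

Let $s\to-\infty$ along any sequence with $\kappa(s)\nu_s(\rho_s^2)\to0$, and then let $p\downarrow1$. This gives $\limsup P_{s,t}f(o)\le\nu_t(f)$. The same holds for $1-f$, so $P_{s,t}f(o)\to\nu_t(f)$ along the sequence. Every sequence works for $(\mu_t)$, so $\nu_t=\mu_t$.

(c) For $q\le p$ this is Jensen's inequality. For $q>p$, the hypothesis implies $(q-p)\tau(r,s)<(p-1)\tau(s,t)$ for every $r<s$. Let $0\le f\in C_b(M)$. Apply Lemma 2 on $[r,s]$, with $(\alpha,\beta)=(q,p)$, to the relation (3):

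$$\big(P_{r,s}(P_{s,t}f)^q\big)^{1/q}(o)\le(P_{r,t}f^p)^{1/p}(o).$$

In the autonomous case this is the local hypercontractivity inequality of [BBG]. Let $r\to-\infty$, use the convergence proved in (b), and conclude by density. ∎

*Two corrections.* The wording of Theorem 4 differs from [CT, Theorem 2.3] in two ways, and both changes are necessary. Take $M=\mathbb R$, $o=0$, $L_t=\partial_x^2-k(t)x\,\partial_x$ and $\ell=k$.

- Uniqueness needs a restriction on the system. For $k\equiv1$, the Gaussian laws $\mathcal N(ze^{-t},1)$ form an evolution system for every $z\in\mathbb R$. The proof in [CT] uses bounded second moments, a case covered by (b).
- The moment bound cannot be strengthened to $\sup_{s\le t}\mu_s(\rho_s^2)\le H(t)$. Take $k$ smooth and positive, with $k=1$ for $t\le0$ and $k=10$ for $t\ge1$. Every evolution system has second moment at least $1$ at times $s\le0$, whereas $H(t)\to1/5$ as $t\to\infty$.

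Neither point affects Theorems 1 and 3.
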